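\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\SymLog}{\operatorname{SymLog}}

\title[A short proof of singularity of the spectrum]{A short proof of singularity of the spectrum for smooth area-preserving flows, via translation surfaces close to a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

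\begin{document}

\begin{abstract}
We give a short proof that a typical locally Hamiltonian flow with only simple saddles has purely singular spectrum. This theorem is due to Chaika, Fr\k{a}czek, Kanigowski and Ulcigrai for two isomorphic saddles in genus two, and to the last three authors in general. The same proof covers special flows over almost every interval exchange transformation, under any roof with symmetric logarithmic singularities.

We use no hyperelliptic involution, no Khintchine-type theorem and no estimates on the Rauzy--Veech cocycle. Both the rigidity of the base and the cancellations in Birkhoff sums are read off from one rectangle in a translation surface close to a square. The only deep input is the theorem of Masur and Veech.
\end{abstract}

\maketitle

A smooth area-preserving flow on a surface slows down near its saddles, and this shears nearby trajectories. When all fixed points are simple saddles, the shears produced on the two sides of the separatrices have opposite signs and tend to cancel. Such cancellations were used to prove absence of mixing by Kochergin \cite{Ko} for special flows over rotations, by Scheglov \cite{Sch} in genus two, and by Ulcigrai \cite{Ul} for typical flows in any genus. They can fail for exceptional flows, as Chaika and Wright showed \cite{CW}.

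Fr\k{a}czek and Lema\'nczyk \cite{FL1} discovered that cancellations lead to singular spectrum when they occur at rigidity times of the Poincar\'e map. Their result concerns rotations. Chaika, Fr\k{a}czek, Kanigowski and Ulcigrai \cite{CFKU} carried out this plan for typical flows in genus two with two isomorphic saddles. Later, Fr\k{a}czek, Kanigowski and Ulcigrai \cite{FKU} removed the restrictions on the genus and on the saddles.

This paper gives a simpler proof of these singularity theorems. The statements are known; our contribution is a direct way of obtaining rigidity and cancellations at the same time.

\section{Main results}

We state the result for surface flows, then the result for special flows which implies it, and then the property of interval exchanges on which both rest.

\subsection{Singularity of the spectrum of locally Hamiltonian flows}
Let $M$ be a closed, connected, orientable surface of genus $g\geq 2$. Let $\mathcal U_{min}$ be the set of locally Hamiltonian flows on $M$ whose fixed points are all simple saddles and which have no saddle loop homologous to zero. The word \emph{typical} refers to the Katok fundamental class, recalled in \S\ref{sec:class}.

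\begin{thm}[Singular spectrum]\label{thm:flows}
A typical flow in $\mathcal U_{min}$ has purely singular spectrum. In particular, so does a typical locally Hamiltonian flow with two isomorphic saddles on a surface of genus two.
\end{thm}

The second sentence is the main theorem of \cite{CFKU}, and the first is \cite[Theorem 1]{FKU}.

\subsection{Special flows with symmetric logarithmic singularities}
Let $T$ be an interval exchange transformation (IET) of $I=[0,1)$, which exchanges the intervals $I_i=[\beta_i,\beta_{i+1})$, where $0=\beta_0<\dots<\beta_d=1$ and $d\geq2$. Once the permutation is fixed, \emph{almost every} refers to Lebesgue measure on the lengths $|I_i|$. We write $f\in\SymLog(T)$ if $f$ is positive and differs by a function of bounded variation from
\begin{equation}\label{eq:pure}
f_p(x)=-C_i^+\log(x-\beta_i)-C_{i+1}^-\log(\beta_{i+1}-x),\qquad x\in(\beta_i,\beta_{i+1}),
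\end{equation}
where the constants $C_i^\pm\geq0$ satisfy
\begin{equation}\label{eq:sym}
\sum_{i=0}^{d-1}C_i^+=\sum_{i=1}^{d}C_i^-=:C_f.
\end{equation}

\begin{thm}\label{thm:sf}
Let $\pi$ be an irreducible permutation. For almost every IET $T$ with permutation $\pi$ and every $f\in\SymLog(T)$, the special flow over $T$ under $f$ has purely singular spectrum.
\end{thm}

Theorem 1.2 of \cite{CFKU} is the case in which $\pi$ reverses the order of the intervals and $C_i^+=C_{i+1}^-$ for all $i$.

\subsection{Rigid towers with small discrepancy}
We write $S_m(f)=\sum_{0\le j<m}f\circ T^j$ for Birkhoff sums and $|\cdot|$ for Lebesgue measure.

\begin{defn}\label{def:tower}
Let $\ep>0$, $K\geq1$ and $0<\gamma<1$. An \emph{$(\ep,K,\gamma)$-tower} for $T$ consists of an open interval $J\subset I$ and an integer $h\geq1/\ep$ such that:
\begin{itemize}
\item[(T1)] the sets $J,TJ,\dots,T^{h-1}J$ are disjoint intervals containing no $\beta_i$, and $h|J|\geq1-\ep$;
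\item[(T2)] $T^hx=x+\delta$ on $J$, where $|\delta|\leq\ep|J|$;
\item[(T3)] for each $0\leq m\leq h$ there is a number $\alpha_m$ such that, for all $x\in J$ and all intervals $A\subset I$,
\[
\big|S_m(\chi_A)(x)-\alpha_m|A|\big|\leq K(1+h|A|)^\gamma.
\]
\end{itemize}
\end{defn}

\begin{prop}[Existence of towers]\label{prop:towers}
For every irreducible $\pi$ there are $K\geq 1$ and $0<\gamma<1$ such that almost every IET with permutation $\pi$ has an $(\ep,K,\gamma)$-tower for every $\ep>0$.
\end{prop}

Towers satisfying (T1) and (T2) go back to Veech \cite{Ve84}. What we add is (T3), with $K$ and $\gamma$ independent of $\ep$.

\subsection{Strategy of the proof and earlier arguments}
Like the earlier proofs, ours shows that the centred sums $S_h(f)-c$ have exponential tails along rigidity times $h$. This requires control of $S_m(f_p')$ for all $m\leq h$.

In \cite{CFKU} the complete sum, $m=h$, is controlled by the hyperelliptic involution, which is the source of the symmetry assumptions there. Incomplete sums are only bounded by $h\log h$, so the shift $\delta$ must be of order $1/(h\log h)$. Such shifts come from a Khintchine theorem for cylinders, which in turn relies on asymptotic counting of cylinders. In \cite{FKU} the authors use the cancellation estimates of \cite{Ul}, proved by Rauzy--Veech induction, and make them compatible with rigidity through the local product structure of the induction. Those estimates are also an input of the recent work \cite{BU}.

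We exchange the roles of the two directions on a translation surface suspending $T$. The number $S_m(\chi_A)(x)$ counts intersections of a vertical segment with a horizontal one. At suitable times the Teichm\"uller flow brings the surface close to a unit square, whose top is glued to its bottom and whose lateral sides are glued by an IET $Q$. The vertical segment then has bounded length, and the count becomes a Birkhoff sum of $Q$. So (T3) is just a discrepancy bound for $Q$. Now $Q$ depends only on the \emph{vertical} coordinates of the vertices, while rigidity only asks that their \emph{horizontal} coordinates be close to those of the square. The two requirements therefore do not interfere. Given (T3), one integration bounds the complete and the incomplete sums together.

Several ideas are borrowed. The singularity criterion is that of \cite{FL1,FL2}, in essentially the form of \cite[Theorem 3.1]{CFKU}. The idea that power-saving equidistribution yields cancellations is Ulcigrai's \cite{Ul}. Our separation of coordinates is a geometric counterpart of the product structure used in \cite{FKU}. Power-saving bounds for typical IETs are due to Zorich \cite{Zo}, and \cite{Fo,AF} derive such bounds from recurrence of Teichm\"uller geodesics. We prove the bound we need by a short coupling argument of Doeblin type.

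Apart from textbook facts, we quote only Maier's minimality theorem and the three classical results listed in \S\ref{sec:background}. The Khintchine theorem of \cite{CFKU}, which has its own interest, is neither used nor reproved.

\subsection{Structure of the paper}
Section~\ref{sec:reduction} recalls the reduction to special flows, and Section~\ref{sec:criterion} proves the criterion. In Section~\ref{sec:tails} we deduce both theorems from Proposition~\ref{prop:towers}. That proposition is proved in Section~\ref{sec:square}, which does not depend on Sections~\ref{sec:reduction}--\ref{sec:tails}.

\section{Locally Hamiltonian flows and reduction to special flows}\label{sec:reduction}

The material in this section is standard; see \cite{Ar,Ul,FU}.

\subsection{Locally Hamiltonian flows and their measure class}\label{sec:class}
Let $\omega$ be a smooth area form on $M$. A smooth closed $1$-form $\eta$ defines a \emph{locally Hamiltonian flow}, generated by the vector field whose contraction with $\omega$ is $\eta$. For a flow in $\mathcal U_{min}$, the set $\Sigma$ of saddles has $k=2g-2$ elements, and $H_1(M,\Sigma;\Z)$ has rank $d=2g+k-1=2k+1$. Integrating $\eta$ over a basis gives a vector $\Per(\eta)\in\R^d$. A property is \emph{typical} in $\mathcal U_{min}$, or in a subset of it such as the locus of isomorphic saddles, if it holds whenever $\Per(\eta)$ lies outside some Lebesgue null set.

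Suppose that the coordinates of $\Per(\eta)$ are rationally independent. A saddle connection has zero period, so it would be a loop homologous to zero. Hence there is none, and the flow is minimal by Maier's theorem \cite{Mai}.

\subsection{Special flows}
Let $T$ be an ergodic IET and let $f>0$ be integrable. The \emph{special flow} $(T^f_t)$ acts on $I^f=\{(x,r):x\in I,\ 0\leq r<f(x)\}$ by increasing $r$ at unit speed, with $(x,f(x))$ identified with $(Tx,0)$. It preserves Lebesgue measure.

\subsection{Reduction to special flows}
\begin{lem}\label{lem:reduction}
A flow in $\mathcal U_{min}$ with rationally independent periods is isomorphic to a special flow over an irreducible IET $T$ of $d$ intervals, under a roof $f\in\SymLog(T)$. The length vector of $T$ is proportional to $P\,\Per(\eta)$ for some nonsingular integer matrix $P$.
\end{lem}

\begin{proof}
Choose a transversal arc $I$, parametrized by $\eta$, each of whose endpoints is the first intersection of an outgoing separatrix with the closed arc. The first return map is an IET. It is cut at the $2k$ points $\beta_1,\dots,\beta_{d-1}$ where the incoming separatrices meet $I$ for the last time, and it is irreducible by minimality. The flow is isomorphic to the special flow under the return time $f$.

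Extend $I_i$ at both ends along these separatrices to get a relative cycle, whose period is $|I_i|$. Close up a first return trajectory from $I_j$ along $I$ to get a loop in $M\setminus\Sigma$. Pushing the $i$th cycle slightly forward shows that its intersection number with the $j$th loop is $\pm1$ if $i=j$ and $0$ otherwise. So the $d$ cycles are independent, and this gives $P$.

Near a saddle, take coordinates on $[-a,a]^2$ in which $\eta=d(xy)$ and $\omega=V\,dx\wedge dy$ with $V>0$. Write $V=V(0,0)+xV_1+yV_2$ with $V_1,V_2$ smooth. The trajectory $xy=u>0$ crosses $[0,a]^2$ in time
\[
\int_{u/a}^aV(x,u/x)\frac{dx}{x}=V(0,0)\log\frac{a^2}{u}+\int_{u/a}^aV_1(x,u/x)\,dx+\int_{u/a}^aV_2(u/y,y)\,dy.
\]
The last two terms have derivative $O(1+|\log u|)$, hence bounded variation. The other three quadrants give the same coefficient $V(0,0)$. The remaining part of the return time is smooth up to the ends of each $I_i$. Thus $f$ differs from \eqref{eq:pure} by a function of bounded variation, with $C_0^+=C_d^-=0$ and $C_i^+=C_i^-$ for $0<i<d$. This gives \eqref{eq:sym}, and rescaling $I$ to unit length preserves it.
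\end{proof}

\section{A criterion for singularity in special flows}\label{sec:criterion}

\subsection{Spectral notions}
The spectral measure $\sigma_u$ of $u\in L^2(I^f)$ is defined by $\langle u\circ T^f_t,u\rangle=\int e^{its}\,d\sigma_u(s)$. The spectrum is \emph{purely singular} if every $\sigma_u$ is singular. By the spectral theorem, it is equivalent to require that $\sigma_u$ be absolutely continuous only for $u=0$.

\subsection{The singularity criterion}
We include a direct proof of the criterion of \cite{FL1,FL2,CFKU}, in the case that we need.

\begin{prop}\label{prop:criterion}
Let $T$ be an ergodic IET, and let $f>0$ be integrable and continuous outside a countable set. Suppose that $h_n\to\infty$ and $T^{h_n}\to\mathrm{id}$ in measure. Suppose also that there are $c_n\in\R$ and $C,b>0$ such that the functions $F_n=S_{h_n}(f)-c_n$ satisfy
\begin{equation}\label{eq:tails}
\limsup_{n\to\infty}\big|\{x:|F_n(x)|>t\}\big|\leq Ce^{-bt}\quad\text{for all }t\geq0.
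\end{equation}
Then $(T^f_t)$ has purely singular spectrum.
\end{prop}

\begin{proof}
Discarding an invariant null set from $I$, we may assume that $T^{\pm1}$ and $f$ are continuous, and that the forward and backward Birkhoff sums of $f$ diverge everywhere. The $F_n$ are tight by \eqref{eq:tails}, so $c_n\to\infty$.

\smallskip
\noindent\emph{Step 1 (independence).} Along a subsequence, the law of $(x,F_n(x))$ converges weakly to a probability measure $\nu$ with first marginal Lebesgue measure. Since $F_n\circ T-F_n=f\circ T^{h_n}-f\to0$ in measure, $\nu$ is invariant under $T\times\mathrm{id}$. For each Borel set $E\subset\R$, the measure $\nu(\,\cdot\times E)$ is then $T$-invariant and absolutely continuous. By ergodicity it is a multiple of Lebesgue measure. Hence $d\nu=dx\,d\mu(t)$ for a probability measure $\mu$, which has exponential tails by \eqref{eq:tails}. It follows that the law of $(x,T^{h_n}x,F_n(x))$ converges to the law of $(x,x,t)$ under $\nu$.

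\smallskip
\noindent\emph{Step 2 (a weak limit).} Let $u,v$ be restrictions to $I^f$ of compactly supported continuous functions on $\R^2$. Put $\tilde u(x,r)=u(T^f_r(x,0))$ for all $r\in\R$. For each $x$, the function $\tilde u$ is continuous at $(x,r)$ for all but countably many $r$. By dominated convergence,
\[
\Psi(x,x',t)=\int_0^{f(x)}\tilde u(x',r-t)\,\overline{v(x,r)}\,dr
\]
is bounded and continuous. Since $\tilde u(x,r+c_n)=\tilde u(T^{h_n}x,r-F_n(x))$, Step 1 gives
\begin{equation}\label{eq:weak}
\langle u\circ T^f_{c_n},v\rangle=\int_I\Psi(x,T^{h_n}x,F_n(x))\,dx\longrightarrow\int_\R\langle u\circ T^f_{-t},v\rangle\,d\mu(t).
\end{equation}
By density, the left side converges to the right side for all $u,v\in L^2(I^f)$.

\smallskip
\noindent\emph{Step 3 (conclusion).} Suppose that $\sigma_u$ is absolutely continuous, and take $v=u\circ T^f_a$. The left side of \eqref{eq:weak} tends to $0$ by the Riemann--Lebesgue lemma. So, with $\hat\mu(s)=\int e^{-its}d\mu(t)$, we have $\int e^{-ias}\hat\mu(s)\,d\sigma_u(s)=0$ for all $a\in\R$. Therefore $\sigma_u$ is carried by the zeros of $\hat\mu$. These are countable, because $\hat\mu$ is real analytic and $\hat\mu(0)=1$. Hence $u=0$.
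\end{proof}

\section{Logarithmic singularities, cancellations and exponential tails}\label{sec:tails}

Fix $f\in\SymLog(T)$ and an $(\ep,K,\gamma)$-tower $(J,h)$. For $x\in J$, let $\rho(x)$ be the distance from $x$ to $\partial J$.

\subsection{Birkhoff sums of functions with logarithmic singularities}

\begin{lem}[Cancellations]\label{lem:cancel}
There is $\Lambda\geq1$, depending only on $T$, $f$, $K$ and $\gamma$, such that for all $x\leq x'$ in $J$ and all $0\leq m\leq h$,
\[
|S_m(f)(x)-S_m(f)(x')|\leq\Lambda+\Lambda\int_x^{x'}\frac{dz}{\rho(z)}.
\]
\end{lem}

\begin{proof}
Let $a=\min_i|I_i|$ and put
\[
\psi_v=\sum_{i=1}^dC_i^-\chi_{(\beta_i-v,\beta_i)}-\sum_{i=0}^{d-1}C_i^+\chi_{(\beta_i,\beta_i+v)},\qquad \phi=\int_0^a\psi_v\,\frac{dv}{v^2}.
\]
Since $\int_u^a v^{-2}dv=1/u-1/a$, the function $\phi-f_p'$ is bounded. Hence $f=f_0+f_1$, where $f_0'=\phi$ on each $(\beta_i,\beta_{i+1})$ and $f_1$ has bounded variation. The intervals $T^j[x,x']$, $0\leq j<m$, are disjoint, so $f_1$ contributes at most $\Var f_1$.

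It remains to bound $S_m(f_0)'=S_m(\phi)$ at a point $z\in J$. Write $\rho=\rho(z)$. By (T1), the points $T^jz$, $0\leq j<h$, are at distance at least $\rho$ from every $\beta_i$. So $S_m(\psi_v)(z)=0$ for $v\leq\rho$. For $\rho<v<a$, apply (T3) to each interval in $\psi_v$. The main terms cancel by \eqref{eq:sym}, and $h\rho\leq1$, so
\[
|S_m(\psi_v)(z)|\leq2C_fK(1+hv)^\gamma\leq4C_fK(v/\rho)^\gamma.
\]
Therefore
\[
|S_m(\phi)(z)|\leq4C_fK\int_\rho^\infty\Big(\frac v\rho\Big)^\gamma\frac{dv}{v^2}=\frac{4C_fK}{(1-\gamma)\rho}.\qedhere
\]
\end{proof}

\subsection{Rigidity and exponential tails}

\begin{lem}[Exponential tails]\label{lem:tails}
Outside a set of measure $5\ep$ we have $|T^hz-z|\leq\ep$. Moreover, if $c$ is the value of $S_h(f)$ at the midpoint of $J$, then
\[
\big|\{z\in I:|S_h(f)(z)-c|>3\Lambda+t\}\big|\leq5\ep+e^{-t/\Lambda}\quad\text{for all }t\geq0.
\]
\end{lem}

\begin{proof}
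By (T1) and (T2), outside a set of measure $5\ep$ we can write $z=T^jx$ with $0\leq j<h$, $x\in J$ and $\rho(x)>2|\delta|$. Then $T^hz=T^j(x+\delta)=z+\delta$, which proves the first claim. The cocycle identity gives
\[
S_h(f)(z)-c=\big[S_h(f)(x)-c\big]+\big[S_j(f)(x+\delta)-S_j(f)(x)\big].
\]
Apply Lemma~\ref{lem:cancel} to both brackets. In the second, $\rho>|\delta|$ between $x$ and $x+\delta$, so the integral is at most $1$. We obtain
\[
|S_h(f)(z)-c|\leq3\Lambda+\Lambda\log\frac{|J|}{2\rho(x)}.
\]
The last term exceeds $t$ on a proportion $e^{-t/\Lambda}$ of each level of the tower.
\end{proof}

\subsection{Final arguments}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Almost every $T$ is ergodic (see (F1) below) and satisfies the conclusion of Proposition~\ref{prop:towers}. For such $T$, take a $(1/n,K,\gamma)$-tower of height $h_n$ for each $n$. For any $f\in\SymLog(T)$, Lemma~\ref{lem:tails} gives the hypotheses of Proposition~\ref{prop:criterion}, with $C=e^3$ and $b=1/\Lambda$.
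\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
The length vectors for which Theorem~\ref{thm:sf} fails, for some irreducible permutation of $d$ symbols, form a null cone $N\subset\R^d$. Let $Z$ be the union of the set of rationally dependent vectors and the countably many sets $P^{-1}N$, where $P$ is a nonsingular integer matrix. Then $Z$ is null. By Lemma~\ref{lem:reduction}, every flow in $\mathcal U_{min}$ with $\Per(\eta)\notin Z$ has purely singular spectrum.
\end{proof}

\begin{rem}
Step 3 of Proposition~\ref{prop:criterion} only uses that the Fourier transform of $\sigma_u$ vanishes at infinity, which forces $\sigma_u$ to have no atoms. So the argument also reproves absence of mixing \cite{Ul} and spectral disjointness from mixing flows \cite{FKU}.
\end{rem}

\section{Translation surfaces close to a square}\label{sec:square}

We now prove Proposition~\ref{prop:towers}. Translation surfaces may have marked points and any area. From now on $\Sigma$ is the set of singular and marked points, and segments have no point of $\Sigma$ in their interior.

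\subsection{Background}\label{sec:background}
We use the following classical facts; see \cite{Yo} for an exposition.

\begin{itemize}
\item[(F1)] (Masur \cite{Ma}, Veech \cite{Ve82,Ve86}.) On a connected component of a stratum, Lebesgue measure in period coordinates is invariant under $g_t=\operatorname{diag}(e^t,e^{-t})$ and finite on sets of bounded area. The induced measure on surfaces of area one is ergodic for $(g_t)$. Almost every irreducible IET is ergodic.

\item[(F2)] (Veech \cite{Ve82}.) An irreducible $\pi$ has suspensions $X(\lambda,\tau)$, where $\lambda\in\R_+^d$ and $\tau$ ranges over a nonempty open convex cone. They lie in one component $\cH$, which depends only on the Rauzy class of $\pi$, and $(\lambda,\tau)$ are period coordinates. The IET with data $(\pi,\lambda)$ is the first return map of the vertical flow to a horizontal segment $I\subset X(\lambda,\tau)$. Each of the points $\beta_0,\dots,\beta_d$ is joined to $\Sigma$ by a vertical segment, possibly of length zero.

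\item[(F3)] (Rauzy \cite{Ra}.) Every Rauzy class contains a permutation which sends the first interval to the last place and the last interval to the first place.
\end{itemize}

For a permutation as in (F3), the suspension with $\tau=(1,0,\dots,0,-1)$ is a hexagon forming a single horizontal cylinder, with $\Sigma$ on its boundary (compare \cite{KZ}). Cut it along a saddle connection crossing the cylinder and apply a suitable element of $GL_2^+(\R)$. We find that $\cH$ contains a surface $Y_0$ of the following form. It is a unit square whose top is glued to its bottom, and whose left side is cut into $d-1$ segments, glued to the right side in some order. The vertices, including the subdivision points, form $\Sigma$.

\subsection{Deformations of the square}\label{sec:deform}
The sides of this polygon give period coordinates near $Y_0$. Let $(w,\xi)$ be the bottom side and $(w_i,\ell_i)$, $1\leq i<d$, the lateral sides. Put $\ell=\sum\ell_i$ and $\Delta=\sum w_i$. Fix a small $\ep_0\leq1/100$. Fix also a small open set $\Omega$ of \emph{vertical data} $\bv=(\xi,\ell_1,\dots,\ell_{d-1})$, close to those of $Y_0$, on which $\xi>0$ and $1/2<\ell<2$. For $0<\ep\leq\ep_0$, let $\cY_\ep\subset\cH$ be the open set of surfaces given by
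\[
\bv\in\Omega,\qquad|w-1|+\sum_i|w_i|<\ep.
\]

Let $Y\in\cY_\ep$, and place the lower left corner of its polygon at the origin. Cut off the thin triangle above height $\ell$ and glue it to the bottom. Then $Y$ is the union of the horizontal \emph{chords}
\[
[a(y),b(y)]\times\{y\},\qquad 0\leq y<\ell,\qquad\text{where }|a(y)|<\ep,\quad|b(y)-1|<\ep.
\]
The point $(x,\ell)$ is identified with $(x-\Delta,0)$, and $|\Delta|<\ep$. The right end of the chord at height $y$ is glued to the left end of the chord at height $Qy$. Here $Q$ is a right-continuous exchange of $d$ subintervals of $[0,\ell)$, and \emph{$Q$ depends only on $\bv$}. All points of $\Sigma$ are ends of chords.

We will use two consequences of this picture. First, $Q$ is the return map of the horizontal flow to $\Gamma=\{1/2\}\times[0,\ell)$. The return time $r(y)=b(y)-a(Qy)$ is constant on each of the $d$ intervals, and $|r-1|<2\ep$. Second, $Y$ contains the rectangle
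\[
B=[2\ep,1-2\ep]\times[0,\ell).
\]
A horizontal segment joining the two vertical sides of a rectangle inside it will be called a \emph{crossing}. Each chord contains exactly one crossing of $B$. Hence every horizontal segment of length at least $2+4\ep$ contains one.

\subsection{Discrepancy of the horizontal return map}

\begin{lem}\label{lem:disc}
There are $K_0\geq 1$, $0<\gamma<1$ and a set $G\subset\Omega$ of positive measure such that, for all $\bv\in G$, $y\in[0,\ell)$, $n\geq0$ and all intervals $V=[y_1,y_2)\subset[0,\ell)$,
\begin{equation}\label{eq:disc}
\Big|\sum_{0\leq i<n}\chi_V(Q^iy)-\frac{n|V|}{\ell}\Big|\leq K_0n^\gamma.
\end{equation}
\end{lem}

\begin{proof}
Let $Y\in\cY_{\ep_0}$. A \emph{block} of length $n$ is a sequence $y,Qy,\dots,Q^{n-1}y$. Let $D(R)$ be the largest possible difference between the numbers of visits to an interval $V$ of two blocks of the same length $n\leq R$. Cutting blocks into pieces gives
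\begin{equation}\label{eq:sub}
D(kR)\leq kD(R)\quad\text{for all positive integers }k,R.
\end{equation}
By right continuity, we need only consider blocks whose horizontal leaves miss $\Sigma$.

Call $j\geq1$ \emph{good} if $g_{-j\log12}Y\in\cY_{\ep_0}$. We claim that, for good $j$ and $R=12^j/4$,
\begin{equation}\label{eq:gain}
D(12R)\leq11D(R)+4.
\end{equation}

The rectangle of $g_{-j\log12}Y$ gives a rectangle $B'\subset Y$. Its width is at least $0.96\cdot4R$, and every horizontal segment of length at least $2.04\cdot4R$ contains a crossing of $B'$. Since $0.98<r<1.02$ and $R\geq3$, each crossing of $B'$ meets $\Gamma$ at least $3R$ times. Also, the horizontal segment spanned by any block of length greater than $11R$ contains a crossing of $B'$.

Regard $V$ as a subsegment of $\Gamma$. A vertical line of $B'$ which contains no endpoint of $V$ either lies in $V$ or misses it. So any two crossings of $B'$ meet $V$ the same number of times, up to an error of $2$. The same holds with $\Gamma$ in place of $V$.

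Now take two blocks of the same length $n\leq12R$. If $n\leq11R$, apply \eqref{eq:sub}. Otherwise, choose in each the sub-block lying on a crossing of $B'$, and drop at most two points from the longer one. We get sub-blocks of equal length, at least $3R$, whose numbers of visits to $V$ differ by at most $4$. Remove them. What remains of the two blocks splits into three pairs of blocks of equal lengths $n_1,n_2,n_3$, with $n_1+n_2+n_3\leq9R$. These pairs contribute at most $\sum_i\lceil n_i/R\rceil D(R)\leq11D(R)$. This proves \eqref{eq:gain}.

Put $u_j=D(12^j/4)+1$. Then $u_{j+1}\leq12u_j$ for all $j\geq1$, and $u_{j+1}\leq11u_j$ for good $j$. By (F1) and Birkhoff's theorem, the good $j$ have positive density for almost every $Y\in\cY_{\ep_0}$. For such $Y$ we get $u_j=O(12^{\gamma j})$ for some $\gamma<1$, and so $D(n)=O(n^\gamma)$. Averaging over the starting point of the second block gives \eqref{eq:disc}, with constants depending on $Y$.

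The inequality \eqref{eq:disc} involves only $\bv$. By Fubini's theorem it therefore holds for almost every $\bv\in\Omega$, with some rational $K_0$ and $\gamma$. One of these countably many pairs works on a set of positive measure.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:towers}}
Fix $G$, $K_0$ and $\gamma$ as in Lemma~\ref{lem:disc}. Implied constants below depend only on $K_0$ and $d$.

\smallskip
\noindent\emph{Step 1 (renormalization).} For every $\ep\leq\ep_0$, the set $E_\ep=\{Y\in\cY_\ep:\bv\in G\}$ has positive measure, since in coordinates it is the product of $G$ with a nonempty open set. By (F1), almost every suspension $X=X(\lambda,\tau)$ has the following property. For every rational $\ep\le\ep_0$ there are arbitrarily large $t$ for which a rescaled copy $Y$ of $g_tX$ lies in $E_\ep$. The rescaling factors are bounded above and below, because the areas in $E_\ep$ are. By Fubini's theorem, almost every IET $T$ with permutation $\pi$ has such a suspension.

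Take $t$ large. In $Y$, the segment $I$ has a very large length $q$, and by (F2) each $\beta_i$ is joined to $\Sigma$ by a very short vertical segment. A vertical segment of length $1/2$ starting in $B$ keeps its abscissa in $[\ep,1-\ep]$, so it cannot reach $\Sigma$. Hence \emph{no $\beta_i$, $0\leq i\leq d$, lies in $B$}. We continue to identify $I$ with $[0,1)$, so an interval $A\subset I$ has length $q|A|$ in $Y$.

\smallskip
\noindent\emph{Step 2 (the tower).} The endpoints of $I$ are outside $B$, so $I\cap B$ consists of crossings. Let $y_0<\dots<y_{h-1}$ be their heights, and put $y_h=\ell$. The segment $I$ is covered by at most $h+2$ chords, so
\[
h(1-4\ep)\leq q\leq(h+2)(1+2\ep).
\]
For large $t$ we thus have $h\geq1/\ep$ and $q=h(1+O(\ep))$.

Let $J\subset I$ be the segment $(3\ep,1-3\ep)\times\{y_0\}$. The vertical flow carries $J$ through the crossings in increasing order. It then passes through the top, and returns to the lowest crossing shifted by $-\Delta$, without ever leaving $B$. So $T^jJ$ lies in the crossing at height $y_j$ for $0\leq j<h$, and $T^hx=x-\Delta/q$ on $J$. Since $|J|=(1-6\ep)/q$, conditions (T1) and (T2) hold with $O(\ep)$ in place of $\ep$.

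\smallskip
\noindent\emph{Step 3 (discrepancy).} Fix $0\leq m\leq h$ and put $V=[0,y_m)$. If $x\in J$ has abscissa $s$, then $x,\dots,T^{m-1}x$ are exactly the points of $I$ on $\{s\}\times V$. Let $A\subset I$ be an interval, and let $y,\dots,Q^{n-1}y$ be its intersections with $\Gamma$; then $n=O(1+h|A|)$. Apart from its two end pieces, $A$ is a union of full chords. Hence, by \eqref{eq:disc},
\begin{align*}
S_m(\chi_A)(x)&=\sum_{0\leq i<n}\chi_V(Q^iy)+O(1)=n|V|/\ell+O\big((1+h|A|)^\gamma\big),\\
q|A|&=\sum_{0\leq i<n}r(Q^iy)+O(1)=n\bar r+O\big((1+h|A|)^\gamma\big).
\end{align*}
Here $\bar r\in[1/2,2]$ is the mean of $r$, and in the second line we applied \eqref{eq:disc} to the $d$ intervals on which $r$ is constant. Eliminating $n$ gives (T3), with $\alpha_m=q|V|/(\ell\bar r)$ and with $K$ depending only on $K_0$ and $d$. Since $\ep$ can be taken arbitrarily small, the proposition follows.\qed

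\begin{thebibliography}{99}

\bibitem{Ar} V.~I. Arnold, \emph{Topological and ergodic properties of closed $1$-forms with incommensurable periods}, Funct. Anal. Appl. \textbf{25} (1991), 81--90.

\bibitem{AF} J.~S. Athreya and G.~Forni, \emph{Deviation of ergodic averages for rational polygonal billiards}, Duke Math. J. \textbf{144} (2008), 285--319.

\bibitem{BU} P.~Berk and C.~Ulcigrai, \emph{Disjointness of rescalings of smooth area preserving flows on surfaces}, arXiv:2606.10714.

\bibitem{CFKU} J.~Chaika, K.~Fr\k{a}czek, A.~Kanigowski and C.~Ulcigrai, \emph{Singularity of the spectrum for smooth area-preserving flows in genus two and translation surfaces well approximated by cylinders}, Comm. Math. Phys. \textbf{381} (2021), 1369--1407; arXiv:1912.10250.

\bibitem{CW} J.~Chaika and A.~Wright, \emph{A smooth mixing flow on a surface with nondegenerate fixed points}, J. Amer. Math. Soc. \textbf{32} (2019), 81--117.

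\bibitem{Fo} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

\bibitem{FKU} K.~Fr\k{a}czek, A.~Kanigowski and C.~Ulcigrai, \emph{Singularity of the spectrum of typical minimal smooth area-preserving flows in any genus}, arXiv:2505.13193.

\bibitem{FL1} K.~Fr\k{a}czek and M.~Lema\'nczyk, \emph{On symmetric logarithm and some old examples in smooth ergodic theory}, Fund. Math. \textbf{180} (2003), 241--255.

\bibitem{FL2} K.~Fr\k{a}czek and M.~Lema\'nczyk, \emph{On disjointness properties of some smooth flows}, Fund. Math. \textbf{185} (2005), 117--142.

\bibitem{FU} K.~Fr\k{a}czek and C.~Ulcigrai, \emph{Ergodic properties of infinite extensions of area-preserving flows}, Math. Ann. \textbf{354} (2012), 1289--1367.

\bibitem{Ko} A.~V. Kochergin, \emph{Nondegenerate saddle points and the absence of mixing in flows on surfaces}, Proc. Steklov Inst. Math. \textbf{256} (2007), 238--252.

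\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{Mai} A.~G. Maier, \emph{Trajectories on closed orientable surfaces}, Mat. Sb. \textbf{12(54)} (1943), 71--84.

\bibitem{Ma} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{Ra} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\bibitem{Sch} D.~Scheglov, \emph{Absence of mixing for smooth flows on genus two surfaces}, J. Mod. Dyn. \textbf{3} (2009), 13--34.

\bibitem{Ul} C.~Ulcigrai, \emph{Absence of mixing in area-preserving flows on surfaces}, Ann. of Math. \textbf{173} (2011), 1743--1778.

\bibitem{Ve82} W.~A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

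\bibitem{Ve84} W.~A. Veech, \emph{The metric theory of interval exchange transformations. I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

\bibitem{Ve86} W.~A. Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. \textbf{124} (1986), 441--530.

\bibitem{Yo} J.-C. Yoccoz, \emph{Interval exchange maps and translation surfaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. \textbf{10}, Amer. Math. Soc., 2010, 1--69.

\bibitem{Zo} A.~Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 1477--1499.

\end{thebibliography}

\end{document}
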